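\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Assumption}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mcf}{\mathcal F}
\newcommand{\mcg}{\mathcal G}
\newcommand{\mbbg}{\mathbb G}
\newcommand{\mbbh}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\dist}{\mathsf d}

\title[Misspecified L\'evy driven SDE models without ergodicity]{Inference for misspecified L\'evy driven stochastic differential equation models without ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
High-frequency inference for stochastic differential equations is usually justified on a fixed time interval or under ergodicity. We show that neither is needed when the noise is a pure-jump L\'evy process with index below two and sufficiently many absolutely continuous small jumps. Every martingale estimating function with bounded third moments and nondegenerate information is asymptotically normal after Studentization. The error bound is uniform over the time horizon and over ergodic, null recurrent and transient dynamics, in any fixed dimension. For Wiener noise the same holds for estimating functions orthogonal to the increments, and can fail for others. As an application we construct confidence sets, and a bootstrap without blocks, for the best fit of a misspecified drift or scale model along the observed path. They require no knowledge of the noise law. For linear models they attain the rates known for correctly specified stable-type equations.
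\end{abstract}

\maketitle

\section{Introduction}

Let the data be generated by the $d$-dimensional stochastic differential equation
\begin{equation}\label{dg}
dX_t=A(X_t)dt+C(X_{t-})dZ_t .
\end{equation}
Here $Z$ is a standard Wiener process or a pure-jump L\'evy process, and $X_0$ is independent of $Z$. The path is observed with a small step $h$ up to time $T=nh$, and a parametric model is fitted to $A$ or $C$. The model need not contain the true coefficient, and the law of $Z$ is unknown. The problem is to find confidence sets which are valid all the same.

For $d=1$, Uehara \cite{Ueh23} solved this problem for the Gaussian quasi-likelihood estimator by a block bootstrap, building on \cite{UchYos11,Mas13,Ueh19}. That solution assumes exponential ergodicity of $X$, which is at least as hard to verify as correctness of the model. Other results depend on the long-run regime in the same way. Mixed normal limits are known for fixed $T$ \cite{GenJac93,Jac97,CleGlo19,Mas19}, and normal limits for ergodic $X$ \cite{Mas13,Mas19}. Null recurrent processes have been treated under regular variation of return times \cite{HopKut03,LiTjoGao16}. Inference which is uniform across regimes has been developed for linear autoregressions \cite{Mik07}.

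There is a real obstacle. The martingale central limit theorem needs the information to stabilize. Otherwise the information may be correlated with the score, and the Studentized score need not be normal, as the unit root model shows \cite{DicFul79}. For general adapted regressors it is not even tight; see \cite[Section 3]{DelGai11}, and \cite{CQRZ26} for recent limits on self-normalized bounds. Moreover, an equation with Lipschitz coefficients can amplify a perturbation exponentially in time. Hence pathwise arguments extend the fixed-$T$ theory only to $T$ of order $\log(1/h)$.

We show that this obstacle disappears for a large class of pure-jump noises.
\begin{enumerate}
\item In the pure-jump case, every martingale estimating function with bounded third moments and nondegenerate information is asymptotically standard normal after Studentization (Theorem \ref{main}). The error is a power of $h$, \emph{uniformly in $T$}. No recurrence, mixing, or convergence of the information is assumed. The function may be evaluated at a path-dependent optimal parameter, which is what misspecification requires.
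\item In the diffusion case the same is true for estimating functions orthogonal to the increments, such as those for the scale. Neither the orthogonality nor the moment condition can be dropped (Example \ref{ur}).
\item For scalar equations with symmetric stable-like noise of unknown index $\beta\in[1,2)$, we obtain confidence sets for misspecified nonlinear drift and scale models (Theorem \ref{app}). They need no block length or truncation threshold. The scale procedure is also valid for Wiener noise.
\end{enumerate}
To our knowledge, no earlier result gives a normal limit for nonlinear equations on a growing horizon without a hypothesis on the long-run regime. Table \ref{comp} compares the settings.

The target in (3) is the best fit to the true coefficient over the observed states. It is the true parameter if the model is correct. It differs from the target of \cite{Ueh23}, which is defined by the invariant law and need not exist here. In the ergodic case a pathwise optimum typically lies at distance $T^{-1/2}$ from its stationary counterpart, so our faster rates do not conflict with \cite{Ueh19,Ueh23}.

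\begin{table}[t]
\caption{Inference for pure-jump L\'evy driven equations. The rates in the last row are for linear models with information of order $n$.}\label{comp}
\begin{tabular}{lllll}
\hline
Dynamics & Coefficients & Drift & Scale & Ref.\\ \hline
exponentially ergodic & misspecified & $\sqrt T$ & $\sqrt T$ & \cite{Ueh19,Ueh23}\\
fixed $T$, or ergodic & correct & $\sqrt n\,h^{1-1/\beta}$ & $\sqrt n$ & \cite{Mas19}\\
no stability assumption & misspecified & $\sqrt n\,h^{1-1/\beta}$ & $\sqrt n$ & Theorem \ref{app}\\ \hline
\end{tabular}
\end{table}

The proof conditions on the path at a coarse grid of times. The pieces between these times become independent, and the information becomes almost measurable, whatever the dynamics. It remains to show that the conditioning does not shift the score. This holds because a pure-jump increment is typically much smaller than $\sqrt h$, while later jumps smooth out its effect on the next grid value.

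The closest earlier idea is Knight's \cite{Kni89}: M-estimators are mixed normal in a random walk with infinite variance. Our orthogonality condition is of the kind used in Jacod's stable limit theorem \cite{Jac97}. Centering a Markov sum at its mean given both endpoints appears in Peligrad \cite{Pel20}, and coupling at one absolutely continuous jump is standard \cite{SchWan11}. In the application we borrow local medians from \cite{BroCaiZho08} and difference-based variance estimation from \cite{Ric84}. The design-dependent target is analogous to that of \cite{AbaImbZhe14}.

We use the following notation. Put $t_j=jh$ and $v^{\otimes2}=vv^\top$. The filtration generated by $X_0$ and $Z$ is $(\mcf_t)$, and $P_t$ is the semigroup of $X$. For the process started at $x$, $E_x$ is the expectation and $\|\cdot\|_{s,x}$ the $L^s$ norm. The L\'evy measure of $Z$ is $\nu$. For a random vector $\xi$ in $\R^p$,
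\[
\dist(\xi)=\sup\{|P(\xi\in B)-\Phi(B)|:\ B\subset\R^p\text{ convex and Borel}\},
\]
where $\Phi$ is the standard normal law. A Studentized vector is set to $0$ if its normalizing matrix is singular.

Section \ref{Ass} introduces the estimating functions and the assumptions. Section \ref{Res} states the results, Section \ref{Ex} gives examples, and Section \ref{Proofs} contains the proofs.

\section{Estimating functions and Assumptions}\label{Ass}

We use two bounds. The constant $K\ge1$ is fixed, whereas $\Lam\ge1$ may grow like a small power of $1/h$. The parameter space $\Theta\subset\R^p$ is a bounded convex domain, and $h\le1$.

\begin{Assumption}\label{coef}
The coefficients $A$ and $C$ are Lipschitz with constant $K$. Moreover $|C|\le K$, $|C^{-1}|\le K$ and $|A|\le\Lam$.
\end{Assumption}

\begin{Assumption}\label{noise}
One of the following holds.
\begin{enumerate}
\item \textbf{Diffusion case}: $Z$ is a standard Wiener process.
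\item \textbf{Pure-jump case}: $Z$ is a centered L\'evy process without Gaussian part. For some $q\in[3/2,2)$ and $\beta>0$,
\[
\int(|z|^q+|z|^2)\nu(dz)\le K,\qquad \nu(dz)\ge K^{-1}|z|^{-d-\beta}dz\ \text{ on }\{|z|\le1/K\}.
\]
\end{enumerate}
\end{Assumption}

\subsection{General estimating functions}
Let $\psi_j(\theta)=\psi((X_{t_{j-1}+s})_{0\le s\le h},\theta)\in\R^p$, where $\psi$ is measurable. Let $\ell(x,\theta)$ be a measurable real loss function. Both are of class $C^{p+1}(\bar\Theta)$ in $\theta$, and both may depend on $h$ and $n$.

To allow for information collected only in part of the state space, fix a measurable weight $\omega:\R^d\to[0,1]$, and put
\[
\omega_j=\omega(X_{t_{j-1}}),\qquad N=\sum_{j=1}^nE[\omega_j].
\]
For $\omega\equiv1$ we have $N=n$. Define
\[
M(\theta)=\frac1{\sqrt N}\sum_{j=1}^n\psi_j(\theta),\quad
V(\theta)=\frac1N\sum_{j=1}^n\psi_j(\theta)^{\otimes2},\quad
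\mbbh(\theta)=\frac1N\sum_{j=1}^n\ell(X_{t_{j-1}},\theta).
\]
Let $\vartheta$ be a measurable minimizer of $\mbbh$ over $\bar\Theta$. The choice $\ell=\omega(x)|\theta-\theta_0|^2$ gives a deterministic value $\theta_0$. The unknown number $N$ cancels in $V^{-1/2}M$.

\begin{Assumption}\label{est}
We have $Nh\ge1/\Lam$. For all $x$, $\theta$ and multi-indices $|k|\le p+1$,
\[
E_x[\p_\theta^k\psi_1(\theta)]=0,\qquad \|\p_\theta^k\psi_1(\theta)\|_{3,x}+|\p_\theta^k\ell(x,\theta)|\le\Lam\omega(x).
\]
In the diffusion case, in addition,
\begin{equation}\label{orth}
|E_x[\p_\theta^k\psi_1(\theta)(X_h-x)^\top]|\le\Lam\omega(x)h .
\end{equation}
\end{Assumption}

Identifiability and nondegeneracy are required only along the observed path, through the event
\[
\Omega_n=\Big\{V(\vartheta)\ge\Lam^{-1}I_p,\ \ \mbbh(\theta)-\mbbh(\vartheta)\ge\Lam^{-1}|\theta-\vartheta|^2\text{ for all }\theta\in\bar\Theta\Big\}.
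\]

We comment on these conditions.
\begin{itemize}
\item The upper bound on $\nu$ asks for finite variance and a Blumenthal--Getoor index below two, as in \cite{Ueh23}. The exponent $\beta$ in the lower bound may be arbitrarily small. The lower bound does exclude gamma-type and finite activity noises.
\item Nothing links $A$ and $C$ to the long-run behavior of $X$, and $\psi$ need not be continuous in the state.
\item Since $\Lam\to\infty$ is allowed, $V(\vartheta)$ may have a random limit, or no limit.
\item An arbitrary quasi-score is brought into this form by subtracting its conditional mean. If the sum of these conditional means vanishes at $\vartheta$, then $\sqrt NM(\vartheta)$ is the observed quasi-score.
\end{itemize}

\subsection{Least squares based on local quantiles}\label{lsq}
Now let $d=1$ and $C>0$. We group the observed increments in sevens. Thus $X$ is observed with step $h/7$ on $[0,t_{n+1}]$. Let $D_{j,(1)}\le\dots\le D_{j,(7)}$ be the ordered increments in $[t_{j-1},t_j]$, and define
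\begin{align*}
&\text{for the drift:}&Y_j&=7D_{j,(4)}/h,&F&=A,\\
&\text{for the scale:}&Y_j&=(D_{j,(5)}-D_{j,(3)})/\kappa_h,&F&=C.
\end{align*}
Here $\kappa_h$ is the mean of the same spread for the increments of $Z$.

Let $f(x,\theta)$ be a possibly misspecified model for $F$. Put $g_j(\theta)=\omega_j\p_\theta f(X_{t_{j-1}},\theta)$ and
\[
\mbbg(\theta)=\sum_{j=1}^ng_j(\theta)\{Y_j-f(X_{t_{j-1}},\theta)\},\qquad
\hat\Sigma(\theta)=\frac12\sum_{j=1}^ng_j(\theta)^{\otimes2}(Y_j-Y_{j+1})^2 .
\]
The confidence set is
\[
\mathcal R_n=\{\theta\in\Theta:\ |\hat\Sigma(\theta)^{-1/2}\mbbg(\theta)|^2\le\chi^2_{p,1-\alpha}\}.
\]
The constant $\kappa_h$ is unknown, because $C$ and $Z$ are identified only up to a common factor. If the scale model has a multiplicative parameter, one uses the raw spread instead. This only rescales that parameter.

For the bootstrap, take i.i.d.\ weights $w_j$, independent of $X$, with mean one, variance one and $E|w_1|^3\le K$. Put
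\[
\mbbg^{\mathbf B}(\theta)=2^{-1/2}\sum_{j=1}^n(w_j-1)g_j(\theta)(Y_j-Y_{j+1}).
\]

We consider two optimal parameters. The first, $\theta_n^\star$, is $\vartheta$ for the loss $\ell=\omega(F-f)^2$. The second, $\theta^\star_{n,h}$, is $\vartheta$ for $\ell=\omega(F_h-f)^2$, where $F_h(x)=E_x[Y_1]$. By Lemma \ref{local} below, $F_h$ approximates $F$. For either choice, let $\Omega_n'$ be the event that $\vartheta\in\Theta$, that the growth condition on $\mbbh$ in $\Omega_n$ holds, and that $N^{-1}\sum_jg_j(\vartheta)^{\otimes2}\ge\Lam^{-1}I_p$.

\begin{Assumption}\label{appass}
We have $Nh\ge1/\Lam$, $f(x,\cdot)\in C^{p+2}(\bar\Theta)$, and $|\p_\theta^kf|\le\Lam$ for $|k|\le p+2$. Moreover:
\begin{enumerate}
\item In the diffusion case, only the scale is considered, and $C'$ is Lipschitz with constant $K$. We put $\beta=2$ and $\beta_0=1$.
\item In the pure-jump case, $\nu$ is symmetric, $\beta\in[1,2)$, and $\nu(dz)\le K|z|^{-1-\beta}dz$ on $\{|z|\le1/K\}$. We put $\beta_0=\beta$.
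\end{enumerate}
\end{Assumption}

Symmetric normal inverse Gaussian noise is covered, as is symmetric tempered stable noise with index in $[1,2)$.

\section{Main results}\label{Res}

\subsection{Normal approximation for all dynamics and horizons}

\begin{Thm}\label{main}
There are positive constants $K_1,b,c$, depending only on $d,p,K,q,\beta$ and $\Theta$, such that under Assumptions \ref{coef}--\ref{est},
\[
\dist\big(V(\vartheta)^{-1/2}M(\vartheta)\big)\le K_1\Lam^bh^c+2P(\Omega_n^c).
\]
\end{Thm}

The constants do not depend on $n$, on the law of $X_0$, or on the particular coefficients. Hence the Studentized score is asymptotically standard normal along any sequence of models and horizons for which $\Lam^bh^c\to0$ and $P(\Omega_n)\to1$. We have not optimized $b$ and $c$.

\begin{Rem}
For $\omega\equiv1$, the first condition in $\Omega_n$ reads $h\sum_j\psi_j(\vartheta)^{\otimes2}\ge(T/\Lam)I_p$. When $T$ is at most a small power of $1/h$, this allows all the information to be collected in a bounded time, as for a transient process. On longer horizons one can choose $\omega$ to describe where the information is collected.
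\end{Rem}

\subsection{Confidence sets and bootstrap for misspecified coefficients}

\begin{Thm}\label{app}
Fix $\gamma>0$. There are $\ep,K_2>0$, depending only on $p,K,q,\beta,\Theta$ and $\gamma$, with the following property. Let Assumptions \ref{coef}, \ref{noise} and \ref{appass} hold with $\Lam=h^{-\ep}$, and let either
\begin{enumerate}
\item $\vartheta=\theta^\star_{n,h}$, with no upper bound on $n$; or
\item $\vartheta=\theta_n^\star$, with $N\le h^{-2/\beta_0+\gamma}$.
\end{enumerate}
Put $\eta_n=K_2\{h^\ep+1-P(\Omega_n')\}$. Then $\dist(\hat\Sigma(\vartheta)^{-1/2}\mbbg(\vartheta))\le\eta_n$, and in particular
\[
|P(\vartheta\in\mathcal R_n)-(1-\alpha)|\le\eta_n\qquad\text{for all }\alpha\in(0,1).
\]
Moreover $E[\dist^{\mathbf B}(\hat\Sigma(\vartheta)^{-1/2}\mbbg^{\mathbf B}(\vartheta))]\le\eta_n$, where $\dist^{\mathbf B}$ is $\dist$ computed conditionally on $X$.
\end{Thm}

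The restriction in (2) serves only to remove the discretization bias $F_h-F$. For Wiener noise and for $\beta=1$ it is, up to the factor $h^\gamma$, the condition $nh^2\to0$ of \cite{Ueh23}. For $\beta\in(1,2)$ it is stronger.

\begin{Rem}\label{rate}
If $f(x,\theta)=\theta^\top\varphi(x)$, then $\mathcal R_n$ is the part in $\Theta$ of an ellipsoid centered at the weighted least squares estimator. By \eqref{var} below, outside an event of probability $O(\eta_n)$ its diameter is at most a constant times
\[
\sigma_h\,\lambda_{\min}\Big(\sum_j\omega_j\varphi(X_{t_{j-1}})^{\otimes2}\Big)^{-1/2}.
\]
Here $\sigma_h\asymp h^{1/\beta-1}$ for the drift and $\sigma_h\asymp1$ for the scale. This gives the rates in Table \ref{comp}. We do not claim efficiency in the constant.
\end{Rem}

\begin{Rem}
An unbounded Lipschitz drift can be handled in (2) by truncating it at $\pm\Lam$. With $\omega\equiv1$, the two solutions, statistics and targets agree unless $\sup_{t\le t_{n+1}}|A(X_t)|>\Lam$. A multiple of the probability of that event is then added to the error.
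\end{Rem}

\section{Examples}\label{Ex}

\begin{Example}[Unit root]\label{ur}
Let $d=1$, $X=Z$, $\mathrm{Var}(Z_1)=1$, $h\to0$ and $T\to\infty$. Write $\D_jX=X_{t_j}-X_{t_{j-1}}$ and consider
\[
\tau_n=\sum_jX_{t_{j-1}}\,\mathrm{sgn}(\D_jX)\Big/\Big(\sum_jX_{t_{j-1}}^2\Big)^{1/2}.
\]
Suppose that $Z$ is symmetric and satisfies Assumption \ref{noise}(2). Apply Theorem \ref{main} with the regressor $x/\sqrt T$, truncated at a slowly growing level. The truncation is inactive with probability tending to one. Also $V$ converges in law to $\int_0^1B_s^2ds$ for a Wiener process $B$, so $P(\Omega_n)\to1$. Hence $\tau_n$ is asymptotically standard normal, however fast $T$ grows.

If $Z$ is a Wiener process, the usual functional limit theorem gives instead the limit
\[
\sqrt{2/\pi}\,\mathrm{DF}+\sqrt{1-2/\pi}\,\mathcal N,\qquad \mathrm{DF}=\int_0^1B\,dB\Big/\Big(\int_0^1B_s^2ds\Big)^{1/2},
\]
with $\mathcal N$ standard normal and independent of $B$. This limit is not standard normal, so \eqref{orth} cannot be dropped.

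For both noises, the Studentized Gaussian quasi-score $\sum_jX_{t_{j-1}}\D_jX$ converges to $\mathrm{DF}$. In the pure-jump case it violates the moment condition, since $E|Z_h/\sqrt h|^3$ is at least of order $h^{-1/2}$.
\end{Example}

\begin{Example}[One interval for all regimes]
Let $A(x)=u\tanh x$ with $|u|\le1$, let $C(x)=2+\tanh x$, and let $Z$ be a symmetric normal inverse Gaussian process. The dynamics change from ergodic to transient as $u$ crosses zero. Fit the drift model $f(x,\theta)=\theta(2\cdot1_{\{x\ge0\}}-1)$, with $\Theta=(-2,2)$ and $\omega\equiv1$. It is misspecified for $u\ne0$.

Here $g_j^2=1$ and $|\theta_n^\star|\le1$, so $\Omega_n'$ always holds. For $1\le T\le h^{-1+\gamma}$, the interval $\mathcal R_n$ covers $\theta_n^\star$ with probability $1-\alpha+O(h^\ep)$, and its length is of order $n^{-1/2}$. This is uniform in $u$, $T$ and $X_0$, including sequences $u=u_n\to0$.
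\end{Example}

\section{Proofs}\label{Proofs}

Throughout, $K'$ denotes a constant depending only on the quantities listed in the theorem being proved. We write $x\lesssim y$ if $x\le K'\Lam^by$ for some fixed exponent $b$. We may assume that $h$ is small.

We use the following standard inequalities.
\begin{itemize}
\item For martingale differences $\xi_i$ and $1\le s\le2$, the von Bahr--Esseen and Burkholder inequalities give
\begin{equation}\label{mart}
E\Big|\sum_i\xi_i\Big|^s\le K'\sum_iE|\xi_i|^s,\qquad E\Big|\sum_{i\le m}\xi_i\Big|^3\le K'\sqrt m\sum_{i\le m}E|\xi_i|^3 .
\end{equation}
\item For a random function $U$ on $\Theta$ and $s\in\{3/2,2,3\}$, Sobolev's inequality gives
\begin{equation}\label{sob}
E\sup_\theta|U(\theta)|^s\le K'\max_{|k|\le p+1}\sup_\theta E|\p_\theta^kU(\theta)|^s .
\end{equation}
For $s=2$ the same bound holds for $E\sup_\theta|\p_\theta U|^2$. Conditional expectations of such functions are taken in the Sobolev space, so they commute with $\p_\theta$.
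\item If $\xi_i$ are independent centered vectors in $\R^p$ whose sum has invertible covariance $\Sigma$, then by Bentkus \cite{Ben05},
\begin{equation}\label{ben}
\dist\Big(\Sigma^{-1/2}\sum_i\xi_i\Big)\le K'\sum_iE|\Sigma^{-1/2}\xi_i|^3 .
\end{equation}
\item The $\eta$-neighborhood of the boundary of a convex set has $\Phi$-measure at most $K'\eta$. Hence
\begin{equation}\label{pert}
\dist(\xi)\le\dist(\xi')+K'\eta+P(|\xi-\xi'|>\eta).
\end{equation}
\item If $1<s\le2$ and $\int|z|^s\nu(dz)\le K'$, then for predictable $H$ Burkholder's inequality gives
\begin{equation}\label{bdg}
E\Big|\int_0^tH\,dZ\Big|^s\le K'E\int_0^t|H_u|^sdu,\qquad\text{hence}\qquad \sup_{t\le h}\|X_t-x\|_{s,x}\le K'\Lam h^{1/s}.
\end{equation}
For Wiener noise this holds with $s=2$.
\end{itemize}

\subsection{Auxiliary results for blocked sums}
In the pure-jump case put $a=\max(2,3/\beta)$. In the diffusion case put $a=2$ and $q=3/2$. Define
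\[
\delta=\frac{1/q-1/2}{a+1},\qquad \D=h^\delta,\qquad m=\lceil\D/h\rceil,\qquad l=\lceil\D^2/h\rceil .
\]
Then $0<\delta<1/2$, and
\begin{equation}\label{choice}
\D^{-a}h^{1/q}=\D h^{1/2}\le K'\D m^{-1/2},\qquad m/N\lesssim\D .
\end{equation}
We may assume that $\Lam^2\D\le1$, since otherwise Theorem \ref{main} is trivial for $b\ge2$ and $c\le\delta$.

The first lemma says that one term of the estimating function has very little effect on the state a short time later.

\begin{Lem}\label{one}
Let $\phi$ be measurable with $|\phi|\le1$, and let $\D^2\le t\le3\D$. For $|k|\le p+1$ and all $x$ and $\theta$,
\[
|E_x[\p_\theta^k\psi_1(\theta)\,\phi(X_{h+t})]|\lesssim\omega(x)\,\D m^{-1/2}.
\]
\end{Lem}

\begin{proof}
Write $\psi=\p_\theta^k\psi_1(\theta)$ and $u=P_t\phi$. Since $\psi$ is centered, the Markov property shows that the expectation equals $E_x[\psi\{u(X_h)-u(x)\}]$.

\emph{Pure-jump case.} Put $\varrho=\D^{3/\beta}$. Write $Z=Z'+Z''$ with independent summands, where $Z''$ is compound Poisson with L\'evy measure $K^{-1}\varrho^{-d-\beta}1_{\{|z|\le\varrho\}}dz\le\nu$. Both summands are centered. Let $\tau$ be the first jump time of $Z''$ and $U$ its first jump, which is uniform on the ball of radius $\varrho$. Then
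\[
P(\tau>t)\le\exp(-t\varrho^{-\beta}/K')\le\exp(-1/(K'\D)),
\]
which is $O(h)$.

Let $\tilde X^x$ solve \eqref{dg} from $x$ with $Z'$ in place of $Z$. It is independent of $(\tau,U)$, and
\[
u(x)=E[\phi(\tilde X^x_t);\tau>t]+E\big[P_{t-\tau}\phi\big(\tilde X^x_\tau+C(\tilde X^x_\tau)U\big);\tau\le t\big].
\]
Gronwall's inequality gives $\|\tilde X_s^x-\tilde X_s^y\|_2\le K'|x-y|$ for $s\le1$.

Next compare the laws of $x'+C(x')U$ and $y'+C(y')U$. After an affine change of variables, they are the uniform law on the unit ball and its image under a map $v\mapsto v_0+Lv$, where $|v_0|+|L-I_d|\le K'|x'-y'|/\varrho$. So their total variation distance is at most $K'|x'-y'|/\varrho$. Consequently,
\[
|u(x)-u(y)|\le K'(\D^{-a}|x-y|+h).
\]
H\"older's inequality, $q\ge3/2$ and \eqref{bdg} now bound the expectation by
\[
K'\|\psi\|_{3,x}\big(\D^{-a}\|X_h-x\|_{3/2,x}+h\big)\lesssim\omega(x)\D^{-a}h^{1/q}.
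\]

\emph{Diffusion case.} For a uniformly elliptic diffusion with bounded Lipschitz coefficients, the classical estimates for the fundamental solution \cite[Chapter IV, \S13]{LSU68} give $|\nabla^iP_t\phi|\le K't^{-i/2}$ for $i=1,2$ and $t\le3$. Apply them after rescaling time by $\D$ and space by $\sqrt\D$. The rescaled drift is bounded by $\Lam\sqrt\D\le1$, so we obtain $|\nabla u|+|\nabla^2u|\le K'\D^{-2}$. Taylor's formula and \eqref{orth} bound the expectation by
\[
K'\D^{-2}\big(\Lam\omega(x)h+\|\psi\|_{3,x}\|X_h-x\|_{3,x}^2\big)\lesssim\omega(x)\D^{-2}h.
\]

In both cases \eqref{choice} finishes the proof.
\end{proof}

We now define the blocks. Cut $\{1,\dots,n\}$ into windows of $m$ consecutive indices, with a possibly shorter remainder. Each full window contains $\lfloor m/l\rfloor$ disjoint runs of $l$ consecutive indices. Choose a run for which $\sum_jE[\omega_j]$ is smallest, and call it a \emph{buffer}. If $\mathcal B$ is the union of the buffers, then
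\begin{equation}\label{buf}
\sum_{j\in\mathcal B}E[\omega_j]\le K'\D N .
\end{equation}

Cut $\{1,\dots,n\}$ after the last index of each buffer, and call the resulting sets $B_i$ \emph{blocks}. Each block has at most $2m$ indices, and each block except the final one ends with a buffer. Let $s_0=0$, and let $s_i$ be the time at which the $i$-th buffer ends. Put
\[
\mcg=\sigma(X_{s_0},X_{s_1},\dots),\qquad N_i=\sum_{j\in B_i}E[\omega_j],\qquad
S_i(\theta)=\sum_{j\in B_i\setminus\mathcal B}\psi_j(\theta),
\]
and $\mu_i(\theta)=E[S_i(\theta)\mid\mcg]$.

By the Markov property, the path segments of the blocks are independent given $\mcg$. The conditional law of the $i$-th segment depends only on $(X_{s_{i-1}},X_{s_i})$. For the final block it depends only on the starting point, so $\mu_i=0$ there. It follows that the $\mu_i(\theta)$ are martingale differences for the filtration at the ends of the blocks.

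\begin{Lem}\label{key}
For $|k|\le p+1$ and all $\theta$,
\[
E|\p_\theta^kS_i(\theta)|^3\lesssim\sqrt m\,N_i,\qquad E|\p_\theta^k\mu_i(\theta)|^2\lesssim\sqrt\D\,N_i .
\]
\end{Lem}

\begin{proof}
The first bound follows from \eqref{mart} and $\omega^3\le\omega$.

For the second, consider a block other than the final one. Let $\mu$ be a component of $\p_\theta^k\mu_i(\theta)$, and let $\chi_j$ be the same component of $\p_\theta^k\psi_j(\theta)$. Write $\mathrm{sgn}\,\mu=\phi(X_{s_{i-1}},X_{s_i})$. Then
\[
E|\mu|=\sum_{j\in B_i\setminus\mathcal B}E[\chi_j\,\phi(X_{s_{i-1}},X_{s_i})].
\]
Because of the buffer, $\D^2\le s_i-t_j\le3\D$ for every index in this sum. Condition on $\mcf_{t_{j-1}}$, which fixes the first argument of $\phi$, and apply Lemma \ref{one}. This gives $E|\mu|\lesssim\D m^{-1/2}N_i$.

By Jensen's inequality and the first bound, $E|\mu|^3\lesssim\sqrt mN_i$. Hence
\[
E\mu^2\le(E|\mu|)^{1/2}(E|\mu|^3)^{1/2}\lesssim\sqrt\D N_i .\qedhere
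\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Call a random quantity $\xi$ \emph{small} if $E[(|\xi|\wedge1)1_{\Omega_n}]\lesssim h^c$ for some fixed $c>0$. Sums and square roots of small quantities are small. So is $\xi\xi'$ if $\xi$ is small and $E|\xi'|\lesssim1$, because
\[
|\xi\xi'|\wedge1\le L(|\xi|\wedge1)+1_{\{|\xi'|>L\}}\qquad\text{for every }L\ge1.
\]
Define
\[
\tilde M(\theta)=\frac1{\sqrt N}\sum_i\{S_i(\theta)-\mu_i(\theta)\},\qquad
\tilde V(\theta)=\frac1N\sum_i\mathrm{Cov}(S_i(\theta)\mid\mcg).
\]

\medskip\noindent\textbf{Step 1: the score.}
We have
\[
M-\tilde M=N^{-1/2}\sum_{j\in\mathcal B}\psi_j+N^{-1/2}\sum_i\mu_i .
\]
Both sums are martingales, and so are their $\theta$-derivatives. By \eqref{buf}, Lemma \ref{key} and \eqref{sob},
\[
E\sup_\theta|M-\tilde M|^2\lesssim\sqrt\D .
\]

\medskip\noindent\textbf{Step 2: the information.}
Put $Q_i=E[S_i^{\otimes2}\mid\mcg]-\sum_{j\in B_i\setminus\mathcal B}\psi_j^{\otimes2}$. Then
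\[
V-\tilde V=\frac1N\sum_{j\in\mathcal B}\psi_j^{\otimes2}+\frac1N\sum_i\mu_i^{\otimes2}-\frac1N\sum_iQ_i .
\]
By \eqref{sob}, \eqref{buf} and Lemma \ref{key}, the suprema over $\theta$ of the first two terms have means $\lesssim\D$ and $\lesssim\sqrt\D$.

The two terms of $Q_i$ have the same conditional mean given $\mcf_{s_{i-1}}$, because the $\psi_j$ are martingale differences. Hence the $Q_i$ are martingale differences for the filtration at the ends of the blocks. Leibniz's rule and Lemma \ref{key} give $E|\p_\theta^kQ_i|^{3/2}\lesssim\sqrt mN_i$. By \eqref{mart}, \eqref{sob} and \eqref{choice},
\[
E\sup_\theta\Big|\frac1N\sum_iQ_i\Big|^{3/2}\lesssim\sqrt{m/N}\lesssim\sqrt\D .
\]
Thus $\sup_\theta|V-\tilde V|$ is small. So the information is close to a $\mcg$-measurable matrix, although it need not converge.

\medskip\noindent\textbf{Step 3: the optimal parameter.}
Let $L_i(\theta)=\sum_{j\in B_i}\ell(X_{t_{j-1}},\theta)$, and put
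\[
\tilde\mbbh(\theta)=N^{-1}\sum_iE[L_i(\theta)\mid X_{s_{i-1}}].
\]
This function is $\mcg$-measurable. Let $\tilde\vartheta$ be a $\mcg$-measurable minimizer of it over $\bar\Theta$.

The difference $\mbbh-\tilde\mbbh$ is a martingale sum, and $E|\p^k_\theta L_i|^2\le2m\Lam^2N_i$. Hence $E\sup_\theta|\mbbh-\tilde\mbbh|^2\lesssim m/N\lesssim\D$. On $\Omega_n$,
\[
|\tilde\vartheta-\vartheta|^2\le\Lam\{\mbbh(\tilde\vartheta)-\mbbh(\vartheta)\}\le2\Lam\sup_\theta|\mbbh-\tilde\mbbh| ,
\]
so $\tilde\vartheta-\vartheta$ is small.

By \eqref{sob}, applied to $M$ and to each $\psi_j$,
\begin{equation}\label{moder}
E\sup_\theta\big(|M|+|\p_\theta M|+|\p_\theta V|\big)\lesssim1 .
\end{equation}
Since $\Theta$ is convex, Steps 1 and 2 now show that
\begin{equation}\label{close}
M(\vartheta)-\tilde M(\tilde\vartheta)\quad\text{and}\quad V(\vartheta)-\tilde V(\tilde\vartheta)\quad\text{are small.}
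\end{equation}

\medskip\noindent\textbf{Step 4: conditional normal approximation.}
The event $\mathcal E=\{\tilde V(\tilde\vartheta)\ge(2\Lam)^{-1}I_p\}$ belongs to $\mcg$. By \eqref{close}, $P(\Omega_n\setminus\mathcal E)\lesssim h^c$.

Given $\mcg$, the parameter $\tilde\vartheta$ is fixed, and $\tilde M(\tilde\vartheta)$ is a sum of independent centered vectors with covariance $\tilde V(\tilde\vartheta)$. Apply \eqref{ben} conditionally on $\mcg$, on the event $\mathcal E$, and take expectations. For $\xi'=\tilde V(\tilde\vartheta)^{-1/2}\tilde M(\tilde\vartheta)$ we obtain
\[
\dist(\xi')\le P(\mathcal E^c)+K'\Lam^{3/2}N^{-3/2}\sum_iE\sup_\theta|S_i(\theta)|^3 .
\]
The last term is $\lesssim\sqrt{m/N}\lesssim\sqrt\D$, by Lemma \ref{key} and \eqref{sob}.

The map $\Sigma\mapsto\Sigma^{-1/2}$ has Lipschitz constant at most $K'\Lam^{3/2}$ on $\{\Sigma\ge(2\Lam)^{-1}I_p\}$. Hence \eqref{moder} and \eqref{close} show that $V(\vartheta)^{-1/2}M(\vartheta)-\xi'$ is small. Now use \eqref{pert} with $\eta$ a sufficiently small power of $h$. The probability $P(\Omega_n^c)$ enters once through $P(\mathcal E^c)$ and once through \eqref{pert}. This proves the theorem.\qed

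\subsection{Proof of Theorem \ref{app}}
Now $\Lam=h^{-\ep}$, where $\ep$ will be fixed at the end. Constants $K'$ may depend on $\ep$. The exponents of $\Lam$ hidden in $\lesssim$ do not.

\begin{Lem}\label{local}
There is a representation
\[
Y_j=F(X_{t_{j-1}})+\sigma_h\{C(X_{t_{j-1}})\zeta_j+R_j\},
\]
with $\sigma_h$ as in Remark \ref{rate}. The $\zeta_j$ are i.i.d.\ with mean zero and variance one, and $\zeta_j$ is a function of the increments of $Z$ on $[t_{j-1},t_j]$. Uniformly in $x$,
\[
\|\zeta_1\|_3+\|R_1\|_{3,x}\lesssim1,\qquad \|R_1\|_{2,x}\lesssim h^{1/8},\qquad |E_xR_1|\lesssim h^{1/\beta_0}.
\]
In the diffusion case, $\|R_1\|_{2,x}\lesssim h^{1/2}$.
\end{Lem}

\begin{proof}
Let $D=(D_i)_{i\le7}$ and $\xi=(\xi_i)_{i\le7}$ be the successive increments of $X$ and $Z$ in $[0,h]$. Let $y(v)$ be the median $v_{(4)}$ or the spread $v_{(5)}-v_{(3)}$, as appropriate. The function $y$ is Lipschitz, and $|y(v)|$ is at most twice the third largest of the $|v_i|$. Let $v_h$ be the standard deviation of $y(\xi)$.

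\emph{The normalization.} We have $P(|\xi_i|>u)\le K'hu^{-\beta}$ for all $u>0$. For $u\le1/K$ this follows by removing the jumps larger than $u$ and using Chebyshev's inequality; for larger $u$, Chebyshev's inequality suffices. By independence, $P(|y(\xi)|>u)\le K'(hu^{-\beta})^3$. Since $3\beta>2$, we get $\|y(\xi)\|_2\le K'h^{1/\beta}$.

The characteristic exponent of $Z$ is at least $|u|^\beta/K'$ for large $|u|$. So by Fourier inversion, $\xi_i$ has a density bounded by $K'h^{-1/\beta}$. The variable $y(\xi)$ equals one of the $\xi_i$ or one of their differences, so it has such a density too. Therefore $v_h\asymp h^{1/\beta}$ and $\kappa_h\asymp h^{1/\beta}$. The median has mean zero by symmetry.

Put $\sigma_h=7v_h/h$ for the drift and $\sigma_h=v_h/\kappa_h$ for the scale, and put $\zeta_1=\{y(\xi)-Ey(\xi)\}/v_h$. By equivariance of $y$, the representation holds with
\[
R_1=\{y(D)-y(D^0)\}/v_h,\qquad D_i^0=hA(x)/7+C(x)\xi_i .
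\]

\emph{Moments.} In the pure-jump case define $r\in(\beta,2)$ by $1/r=1/\beta-\ep$, so that $\int|z|^r\nu(dz)\le K'$. In the diffusion case put $r=2$. In both cases $h^{1/r}\lesssim h^{1/\beta}$.

By \eqref{bdg}, the conditional probability of $\{|D_i|>u\}$ given the preceding increments is at most $K'\Lam^rhu^{-r}$. Hence
\[
P(|y(D)|>u)\le K'(\Lam^rhu^{-r})^3 .
\]
As $3r>3$, this gives $\|y(D)\|_{3,x}\lesssim h^{1/\beta}$. The same argument applies to $y(D^0)$ and $y(\xi)$, which proves the $L^3$ bounds.

The difference $D_i-D_i^0$ is the integral of $\{A(X_t)-A(x)\}dt+\{C(X_{t-})-C(x)\}dZ_t$ over the $i$-th step. By \eqref{bdg} its $L^r$ norm is $\lesssim h^{2/r}$. Hence $\|R_1\|_{r,x}\lesssim h^{1/\beta}$, and
\[
\|R_1\|_{2,x}\le\|R_1\|_{1,x}^{1/4}\|R_1\|_{3,x}^{3/4}\lesssim h^{1/8}.
\]
This proves everything except the bound on $E_xR_1$ in the diffusion case.

\emph{The bias in the diffusion case.} Let $J_i$ be $C'(x)C(x)\int Z_tdZ_t$, taken over the $i$-th step. Since $C'$ is Lipschitz, $\|D-D^0-J\|_{2,x}\lesssim h^{3/2}$. The spread is even and translation invariant, and $J$ is unchanged when $Z$ is replaced by $-Z$. With $v=C(x)\xi$, it follows that
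\[
E[y(D^0+J)-y(D^0)]=\tfrac12E[y(v+J)+y(v-J)-2y(v)].
\]
The integrand on the right is at most $K'|J|$ in modulus. It vanishes unless two coordinates of $v$ are within $2|J|$ of each other, because otherwise the three vectors have the same ordering.

We have $|J|\le K'h\log(1/h)$ outside an event of probability $h^4$. The probability that two coordinates of $v$ are within twice this distance is $O(\sqrt h\log(1/h))$. So the expectation is $O(h^{3/2}\log^2(1/h))$. Dividing by $v_h\asymp\sqrt h$ gives $|E_xR_1|\lesssim h$.
\end{proof}

Write $C_j=C(X_{t_{j-1}})$, $F_j=F(X_{t_{j-1}})$ and $\bar R_j=R_j-E[R_j\mid\mcf_{t_{j-1}}]$. Define
\[
\psi_j(\theta)=g_j(\theta)\{Y_j-F_h(X_{t_{j-1}})\}/\sigma_h=g_j(\theta)(C_j\zeta_j+\bar R_j).
\]
By Lemma \ref{local}, this $\psi$ and either loss $\ell$ satisfy Assumption \ref{est}, with $\Lam$ replaced by some $\Lam'\lesssim1$. Only \eqref{orth} needs comment. In the diffusion case the spread of $\xi$ is a function of the differences $\xi_i-\xi_{i'}$, so $\zeta_1$ is independent of $Z_h=\sum_i\xi_i$. Also $\|X_h-x-C(x)Z_h\|_{2,x}\lesssim h$ and $\|\bar R_1\|_{2,x}\lesssim\sqrt h$. These facts give \eqref{orth}.

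\medskip\noindent\textbf{The variance estimator.}
Put $V^\circ(\theta)=N^{-1}\sum_jC_j^2g_j(\theta)^{\otimes2}$. We claim that
\begin{equation}\label{var}
E\sup_\theta\Big(|V-V^\circ|+\Big|\frac{\hat\Sigma}{N\sigma_h^2}-V^\circ\Big|\Big)\lesssim h^{1/8}.
\end{equation}
Indeed, $(Y_j-Y_{j+1})/\sigma_h=C_j(\zeta_j-\zeta_{j+1})+e_j$, where
\[
e_j=(F_j-F_{j+1})/\sigma_h+(C_j-C_{j+1})\zeta_{j+1}+R_j-R_{j+1}.
\]
The functions $F$ and $C$ are Lipschitz, and $\sigma_h\ge1/K'$ because $\beta\ge1$. So $E[e_j^2\mid\mcf_{t_{j-1}}]\lesssim h^{1/4}$. Since $|g_j|\lesssim\omega_j$, the terms containing $e_j$ or $\bar R_j$ contribute $\lesssim h^{1/8}$ to \eqref{var}.

The remaining terms are sums of $N^{-1}C_j^2g_j^{\otimes2}$ multiplied by $\zeta_j^2-1$, $\zeta_{j+1}^2-1$ or $\zeta_j\zeta_{j+1}$. Each of the three sums is a martingale. By \eqref{mart} and \eqref{sob} with $s=3/2$, they contribute $\lesssim N^{-1/3}\lesssim h^{1/3}$. This proves \eqref{var}.

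On $\Omega_n'$ we have $V^\circ(\vartheta)\ge(K^2\Lam)^{-1}I_p$. Take $\Lam'\ge2K^2\Lam$, and form $\Omega_n$ with $\Lam'$. Then \eqref{var} gives $P(\Omega_n'\setminus\Omega_n)\lesssim h^{1/8}$, and Theorem \ref{main} applies to $V(\vartheta)^{-1/2}M(\vartheta)$.

\medskip\noindent\textbf{The score.}
On $\Omega_n'$ the minimizer $\vartheta$ is interior, so $\p_\theta\mbbh(\vartheta)=0$. In case (1) this says precisely that
\[
\mbbg(\vartheta)/(\sigma_h\sqrt N)=M(\vartheta).
\]
In case (2) the two sides differ by
\[
N^{-1/2}\sum_jg_j(\vartheta)E[R_j\mid\mcf_{t_{j-1}}],
\]
whose modulus has mean $\lesssim\sqrt Nh^{1/\beta_0}\le h^{\gamma/2}$.

By \eqref{var} and \eqref{moder}, the difference $\hat\Sigma(\vartheta)^{-1/2}\mbbg(\vartheta)-V(\vartheta)^{-1/2}M(\vartheta)$ is therefore small, with $\Omega_n'$ in place of $\Omega_n$. Now \eqref{pert} yields
\[
\dist\big(\hat\Sigma(\vartheta)^{-1/2}\mbbg(\vartheta)\big)\le K'\{\Lam^bh^c+1-P(\Omega_n')\},
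\]
where $b$ and $c>0$ do not depend on $\ep$. Choose $\ep\le c/(b+1)$, small enough also for Lemma \ref{local}. Balls are convex, and $\vartheta\in\Theta$ on $\Omega_n'$, so the coverage bound follows.

\medskip\noindent\textbf{The bootstrap.}
Given $X$, the vector $\mbbg^{\mathbf B}(\vartheta)$ is a sum of independent centered vectors with covariance $\hat\Sigma(\vartheta)$. By \eqref{var}, $\hat\Sigma(\vartheta)\ge N\sigma_h^2(2K^2\Lam)^{-1}I_p$ on $\Omega_n'$, outside an event of probability $\lesssim h^{1/8}$.

Lemma \ref{local} and $|F|\lesssim1$ give $E[|Y_j-Y_{j+1}|^3\mid\mcf_{t_{j-1}}]\lesssim\sigma_h^3$. Hence, where this lower bound on $\hat\Sigma(\vartheta)$ holds, \eqref{ben} bounds $\dist^{\mathbf B}$ by a variable of mean $\lesssim N^{-1/2}\lesssim h^{1/2}$. Decreasing $\ep$ if necessary completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{AbaImbZhe14} A. Abadie, G. W. Imbens and F. Zheng. Inference for misspecified models with fixed regressors. \emph{J. Amer. Statist. Assoc.} 109 (2014).
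\bibitem{Ben05} V. Bentkus. A Lyapunov-type bound in $\R^d$. \emph{Theory Probab. Appl.} 49 (2005).
\bibitem{BroCaiZho08} L. D. Brown, T. T. Cai and H. H. Zhou. Robust nonparametric estimation via wavelet median regression. \emph{Ann. Statist.} 36 (2008).
\bibitem{CQRZ26} F. Chen, J. Qian, A. Rakhlin and N. Zhivotovskiy. Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628 (2026).
\bibitem{CleGlo19} E. Cl\'ement and A. Gloter. Estimating functions for SDE driven by stable L\'evy processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019).
\bibitem{DelGai11} S. Delattre and S. Ga\"iffas. Nonparametric regression with martingale increment errors. \emph{Stochastic Process. Appl.} 121 (2011); arXiv:1010.6209.
\bibitem{DicFul79} D. A. Dickey and W. A. Fuller. Distribution of the estimators for autoregressive time series with a unit root. \emph{J. Amer. Statist. Assoc.} 74 (1979).
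\bibitem{GenJac93} V. Genon-Catalot and J. Jacod. On the estimation of the diffusion coefficient for multi-dimensional diffusion processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 29 (1993).
\bibitem{HopKut03} R. H\"opfner and Yu. Kutoyants. On a problem of statistical inference in null recurrent diffusions. \emph{Stat. Inference Stoch. Process.} 6 (2003).
\bibitem{Jac97} J. Jacod. On continuous conditional Gaussian martingales and stable convergence in law. \emph{S\'eminaire de Probabilit\'es XXXI}, Springer, 1997.
\bibitem{Kni89} K. Knight. Limit theory for autoregressive-parameter estimates in an infinite-variance random walk. \emph{Canad. J. Statist.} 17 (1989).
\bibitem{LSU68} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
\bibitem{LiTjoGao16} D. Li, D. Tj{\o}stheim and J. Gao. Estimation in nonlinear regression with Harris recurrent Markov chains. \emph{Ann. Statist.} 44 (2016).
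\bibitem{Mas13} H. Masuda. Convergence of Gaussian quasi-likelihood random fields for ergodic L\'evy driven SDE observed at high frequency. \emph{Ann. Statist.} 41 (2013).
\bibitem{Mas19} H. Masuda. Non-Gaussian quasi-likelihood estimation of SDE driven by locally stable L\'evy process. \emph{Stochastic Process. Appl.} 129 (2019).
\bibitem{Mik07} A. Mikusheva. Uniform inference in autoregressive models. \emph{Econometrica} 75 (2007).
\bibitem{Pel20} M. Peligrad. A new CLT for additive functionals of Markov chains. \emph{Stochastic Process. Appl.} 130 (2020).
\bibitem{Ric84} J. Rice. Bandwidth choice for nonparametric regression. \emph{Ann. Statist.} 12 (1984).
\bibitem{SchWan11} R. L. Schilling and J. Wang. On the coupling property of L\'evy processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011).
\bibitem{UchYos11} M. Uchida and N. Yoshida. Estimation for misspecified ergodic diffusion processes from discrete observations. \emph{ESAIM Probab. Stat.} 15 (2011).
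\bibitem{Ueh19} Y. Uehara. Statistical inference for misspecified ergodic L\'evy driven stochastic differential equation models. \emph{Stochastic Process. Appl.} 129 (2019).
\bibitem{Ueh23} Y. Uehara. Bootstrap method for misspecified ergodic L\'evy driven stochastic differential equation models. arXiv:2009.05232 (2020).
\end{thebibliography}

\end{document}
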